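\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\C{\mathbb C}
\def\OO{\mathcal O}

\title{Hall's original conjecture is false over number rings with infinitely many units}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section{Introduction}
In 1971 M.~Hall conjectured that there is a constant $c>0$ such that
$$|x^3-y^2|\ge c\,|x|^{1/2}$$
for all integers $x,y$ with $x^3\ne y^2$ \cite{Hall}.
The same inequality with the exponent $1/2-\varepsilon$ follows from the $abc$ conjecture.
Danilov showed that $1/2$ cannot be raised: there are infinitely many
solutions of $0<|x^3-y^2|<0.97\sqrt x$ \cite{Danilov}.
Hall's original form, without $\varepsilon$, is generally expected to be false \cite{Dujella}.
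Elkies found a pair for which $|x^3-y^2|/\sqrt x$ is about $0.021$ \cite{Elkies},
but no sequence is known along which this quotient tends to zero.

The question makes sense in every number field $K$.
Let $S$ be a finite set of places containing the archimedean ones, and let
$\OO_S$ be the ring of $S$-integers. For $0\ne a\in\OO_S$ we put
$N_S(a)=\#(\OO_S/a\OO_S)$, and $N_S(0)=0$.
\begin{quote}
{\bf Hall's Problem for $\OO_S$}\quad
Is there a constant $c>0$ such that
\begin{equation}\label{hall}
N_S(x^3-y^2)\ge c\,N_S(x)^{1/2}
\end{equation}
for all $x,y\in\OO_S$ with $x^3\ne y^2$?
\end{quote}
Here too the $abc$ conjecture gives the exponent $1/2-\varepsilon$, so the issue is
whether $\varepsilon$ can be dropped.

We show that the answer is negative whenever $\OO_S$ has infinitely many units.
In particular it is negative for the ring of integers of every number field
other than $\Q$ and the imaginary quadratic fields.
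We construct sequences with $N_S(x)\to\infty$ and
\begin{equation}\label{gain}
0<N_S(x^3-y^2)\le C\,\frac{N_S(x)^{1/2}}{(\log N_S(x))^{\delta}},\qquad \delta\ge1 .
\end{equation}
For the ring of integers of a field not containing $\sqrt5$, we can take
$\delta$ to be the rank of the unit group. Danilov's theorem then appears as the case of rank zero.
As far as we know, \eqref{hall} had not been decided for the ring of integers of any number field.

We do not settle the case of $\Z$, which is the one Hall stated, nor the imaginary quadratic case.
For these rings we show that a counterexample must be of a different nature.
Each of our sequences lies on one algebraic curve, whereas
\eqref{hall} holds along every algebraic curve when the unit group is finite.

The method extends to coprime exponents $a,b\ge2$. The conjectural lower bound for
$|x^a-y^b|$ is $|x^a|^{1-1/a-1/b-\varepsilon}$; see \cite{BS} for constructions of
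close powers over $\Z$. We show that over all number fields containing a suitable fixed one,
the exponent $1-1/a-1/b$ is attained, and again $\varepsilon$ cannot be dropped.

Our starting point is a polynomial identity for which $x^3/y^2$ is ramified only
over $0,1,\infty$. Such identities come from the work of Birch, Chowla, Hall and Schinzel \cite{BCHS},
Davenport \cite{Davenport}, Stothers \cite{Stothers}, Danilov \cite{Danilov} and Zannier \cite{Zannier}.
We pull the identity back to a one-dimensional torus and evaluate it at units, as Danilov did
with a Pell equation. Each place then contributes a bounded factor to the quotient of the two sides of \eqref{hall}.
The new step is to steer the unit, at one place, towards a zero of $x^3-y^2$,
while it escapes to infinity at another.

The steering is done by the box principle. Stewart and Tijdeman \cite{ST} and Masser \cite{Masser}
used this principle to show that $\varepsilon$ is needed in the $abc$ conjecture and in
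Szpiro's conjecture. Their gain comes from replacing a number by its radical, and no
radical occurs in \eqref{hall}. Gaining a logarithm from units with well-placed conjugates
is also the idea of Peck's theorem on simultaneous approximation \cite{Peck}.

Section \ref{remarks} fixes the notation and relates the problem to the $abc$ conjecture.
Section \ref{identities} lists the identities.
Section \ref{units} contains the approximation lemma and the resulting estimate.
In Section \ref{main} we construct the counterexamples and discuss the remaining rings.

\section{Remarks on Hall's inequality}\label{remarks}

\subsection{Notation}
Let $K$ have degree $d$ and ring of integers $\OO_K$. We normalize the absolute values $\|\cdot\|_v$
so that the product formula holds and
$$N_S(a)=\prod_{v\in S}\|a\|_v .$$
Let $r$ be the number of archimedean places. We choose embeddings
$\sigma_1,\dots,\sigma_r:K\to\C$ representing them, and put $d_i=1$ if $\sigma_i$ is real
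and $d_i=2$ otherwise. For $\OO_S=\OO_K$ we write
$$N(a)=\prod_{i=1}^r|\sigma_i(a)|^{d_i}=|N_{K/\Q}(a)|.$$
By Dirichlet's unit theorem $\OO_S^*$ has rank $\#S-1$. It is finite exactly when $\OO_S$ is $\Z$
or the ring of integers of an imaginary quadratic field.
Constants implied by $\ll$ and $\asymp$ may depend on all fixed data, but not on the member of a sequence.

\subsection{The exponent $1/2$}
The following standard argument shows that \eqref{hall} is the right analogue of Hall's inequality.
The $abc$ conjecture for $K$ says that nonzero $a_1,a_2,a_3\in K$ with sum zero satisfy
$$\prod_v\max_j\|a_j\|_v\ll_{\varepsilon}R^{1+\varepsilon},$$
where $R$ is the product of the norms of the prime ideals at which the valuations
of $a_1,a_2,a_3$ are not all equal.

\begin{proposition}\label{abc}
The $abc$ conjecture for $K$ implies $N_S(x^3-y^2)\gg_\varepsilon N_S(x)^{1/2-\varepsilon}$
for all small $\varepsilon>0$ and all $x,y\in\OO_S$ with $x^3\ne y^2$.
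\end{proposition}

\begin{proof}
We may assume $xy\ne0$. Put $k=x^3-y^2$, $\mathfrak g=x^3\OO_S+y^2\OO_S$ and
$M=\prod_{v\in S}\max(\|x\|_v^3,\|y\|_v^2)$. The triple $(x^3,-y^2,-k)$ has height at least $M/N\mathfrak g$.
Every prime outside $S$ that contributes to $R$ divides the integral ideal $xy\cdot k\mathfrak g^{-1}$.
Hence $R\ll M^{5/6}N_S(k)/N\mathfrak g$, and so $M\ll (M^{5/6}N_S(k))^{1+\varepsilon}$.
This gives $N_S(k)\gg M^{1/6-\varepsilon}$, and $M\ge N_S(x)^3$.
\end{proof}

Thus the logarithm in \eqref{gain} cannot be replaced by a power of $N_S(x)$, unless the $abc$ conjecture fails.
Everything below is unconditional.

\section{Extremal identities}\label{identities}

\subsection{Danilov's identity}
We set
$$A(t)=t^2-12t+16,\qquad B(t)=t^2-18t+76 .$$
Then
\begin{equation}\label{danilov}
A(t)^3-(t^2+4)B(t)^2=1728\,(t-11).
\end{equation}
This is a form of Danilov's identity \cite{Danilov}, \cite{Dujella}. With $s=t-11$ it reads
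$$(s^2+10s+5)^3-(s^2+22s+125)(s^2+4s-1)^2=1728\,s,$$
which describes the covering of the $j$-line by $X_0(5)$; compare \cite{Elkies}.
If $t^2+4=Dw^2$, it gives
\begin{equation}\label{family}
x=DA(t),\qquad y=D^2wB(t),\qquad x^3-y^2=1728\,D^3(t-11).
\end{equation}
We will use that $A(11)=5\ne0$, and that
$$z_0-z_0^{-1}=11\qquad\text{for}\qquad z_0=\frac{11+5\sqrt5}{2}.$$

\subsection{Davenport--Zannier identities}
Let $a,b\ge2$ be coprime, and put $m=ab-a-b\ge1$.
A special case of Zannier's existence theorem \cite{Zannier} (see also \cite[Section 1]{PZ}) says that
there are coprime $f,g\in\C[u]$ with
$$\deg f=b,\qquad \deg g=a,\qquad \deg(f^a-g^b)=m+1 .$$

\begin{lemma}\label{dz}
We can choose such $f,g$ with algebraic integer coefficients so that
\begin{equation}\label{dzid}
f(u)^a-g(u)^b=u\,h(u),
\end{equation}
where $\deg h=m$, $h(0)\ne0$, $h(1)=0$ and $f(0)f(1)\ne0$.
\end{lemma}

\begin{proof}
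The conditions on $f,g$ are polynomial equations and inequations over $\Q$.
By the Nullstellensatz they have a solution with algebraic coefficients.
By the Mason--Stothers theorem \cite{Stothers}, the product $fg(f^a-g^b)$ has at least $ab+1$ distinct zeros.
Its degree is $ab+1$, so $f^a-g^b$ has $m+1\ge2$ simple zeros, and none of them is a zero of $f$.
An affine change of $u$ moves two of them to $0$ and $1$.
Finally we replace $(f,g)$ by $(c^bf,c^ag)$ for a suitable positive integer $c$.
\end{proof}

For $(a,b)=(3,2)$ there is such an identity over $\Z$:
\begin{equation}\label{four}
(16u^2-16u+1)^3-\bigl((2u-1)(32u^2-32u-1)\bigr)^2=108\,u(u-1).
\end{equation}

\section{Pull-back to a torus}\label{units}

\subsection{An approximation lemma}
We need units that are very close to $1$ at one place, and that stay away
from a given finite set at all places. We write $|n|$ for the maximum norm of $n\in\Z^\rho$.

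\begin{lemma}\label{box}
Let $\rho\ge2$, and let $\chi_1,\dots,\chi_r:\Z^\rho\to\C^*$ be homomorphisms.
Assume that $\chi_1$ is injective, and that its values are real and positive if $d_1=1$.
Let $\Sigma\subset\C^*$ be a finite set with $1\notin\Sigma$.
Then there are $\eta,C>0$ and infinitely many $n\in\Z^\rho$ such that
$$0<|\chi_1(n)-1|^{d_1}\le C|n|^{1-\rho}$$
and $|\chi_i(n)-s|\ge\eta$ for all $i$ and all $s\in\Sigma$.
\end{lemma}

\begin{proof}
Choose a real $q>1$ so large that $\Sigma$ does not meet $q^{\Z}$.
We give the compact group $E=\C^*/q^{\Z}$ a translation invariant metric.
Let $\eta_0>0$ be such that the closed ball of radius $\eta_0$ about the identity misses the image of $\Sigma$.
The preimage $V\subset\C^*$ of this ball is closed in $\C^*$ and misses $\Sigma$. So there is $\eta>0$ with
$|\zeta-s|\ge\eta$ for all $\zeta\in V$ and $s\in\Sigma$.
Divide $E$ into $J$ pieces of diameter at most $\eta_0$.

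Let $L$ be a large integer. Among the vectors in $\{1,\dots,L\}^\rho$ there is a set $X$
of at least $L^\rho/J^r$ vectors such that, for each $i$, the image of $\chi_i(X)$ in $E$ lies in a single piece.
For $n\in X$, the number $\log\chi_1(n)$ lies in an interval $[-C_1L,C_1L]$ if $d_1=1$.
If $d_1=2$, we can choose it in a rectangle $[-C_1L,C_1L]\times[0,2\pi]$.
For $0<\tau\le1$ this region is covered by at most $C_2L\tau^{-d_1}$ intervals or squares of side $\tau$.
We define $\tau$ by
$$\tau^{d_1}=2C_2J^rL^{1-\rho}.$$
Since $\rho\ge2$, we have $\tau\le1$ for large $L$. There are then fewer cells than elements of $X$,
so two different vectors of $X$ have their logarithms in the same cell. Their difference $n$ satisfies
$$0<|n|\le L,\qquad \chi_i(n)\in V\ \text{ for all } i,$$
and
$$|\chi_1(n)-1|^{d_1}\ll L^{1-\rho}\le|n|^{1-\rho}.$$
Injectivity gives $\chi_1(n)\ne1$. As $L^{1-\rho}\to0$, infinitely many different $n$ arise in this way.
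\end{proof}

\subsection{The gain of a logarithm}
For a nonzero Laurent polynomial $F$, let $\deg^+F$ and $\deg^-F$ be the largest and the smallest exponent
occurring in $F$.

\begin{proposition}\label{key}
Let $\rho$ and $\chi_1,\dots,\chi_r$ be as in Lemma \ref{box}, and let $\theta>0$.
Let $F_i,H_i\in\C[\zeta,\zeta^{-1}]$, $1\le i\le r$, be nonzero, with
$$\deg^{\pm}H_i=\theta\deg^{\pm}F_i,\qquad F_i(1)\ne0,\qquad H_1(1)=0 .$$
Suppose that for each $n\in\Z^\rho$ there are $x_n,k_n\in\OO_K$ with
$$\sigma_i(x_n)=F_i(\chi_i(n)),\qquad \sigma_i(k_n)=H_i(\chi_i(n))\qquad(1\le i\le r).$$
Then there is a sequence of vectors $n$ along which $N(x_n)\to\infty$ and
$$0<N(k_n)\ll \frac{N(x_n)^\theta}{(\log N(x_n))^{\rho-1}} .$$
\end{proposition}

\begin{proof}
Apply Lemma \ref{box} to the set $\Sigma$ of zeros of $F_1\cdots F_r$ in $\C^*$.
We obtain a sequence with $|n|\to\infty$, $\chi_1(n)\to1$ and $\chi_1(n)\ne1$.
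The zeros of $H_1$ are isolated, so $k_n\ne0$ after we discard finitely many terms.

The function $\psi_i=|H_i|/|F_i|^\theta$ is continuous on $\C^*\setminus\Sigma$.
By the condition on the degrees it has finite limits at $0$ and $\infty$.
It is therefore bounded on the set of points at distance at least $\eta$ from $\Sigma$.
Moreover $\psi_1(\zeta)\ll|\zeta-1|$ near $\zeta=1$. Hence
$$\frac{N(k_n)}{N(x_n)^\theta}=\prod_{i=1}^r\psi_i(\chi_i(n))^{d_i}
\ll|\chi_1(n)-1|^{d_1}\ll|n|^{1-\rho}.$$
Since $N(k_n)\ge1$, this forces $N(x_n)\to\infty$.
Finally $\bigl|\log|\chi_i(n)|\bigr|\ll|n|$ for each $i$, so $\log N(x_n)\ll|n|$.
\end{proof}

\section{Small values of $x^3-y^2$ and $x^a-y^b$}\label{main}

\begin{theorem}\label{th:hall}
Assume that $\OO_S^*$ is infinite. Then there is a sequence of points $(x,y)\in\OO_S^2$,
lying on one algebraic curve, for which $N_S(x)\to\infty$ and \eqref{gain} holds.
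We can take $\delta$ as follows.
\begin{center}
\begin{tabular}{c|l|c}
case & ring & $\delta$\\
\hline
1 & $\OO_K$, \ $r\ge2$, \ $\sqrt5\notin K$ & $r-1$\\
2 & $\OO_K$, \ $r\ge3$ & $r-2$\\
3 & $\OO_K$, \ $\sqrt5\in K$ & $d/2$\\
4 & $\OO_S$, \ $S$ contains a finite place & $1$
\end{tabular}
\end{center}
\end{theorem}

Every ring with $\#S\ge2$ falls under case 1, 3 or 4, and $\delta\ge1$ in all cases.

\begin{theorem}\label{th:ab}
Let $a,b\ge2$ be coprime. There is a number field $K_{a,b}$ with the following property.
If $K\supset K_{a,b}$ has $r\ge3$ archimedean places, then there is a sequence
of points $(x,y)\in\OO_K^2$ with $N(x)\to\infty$ and
$$0<N(x^a-y^b)\ll\frac{N(x^a)^{1-1/a-1/b}}{(\log N(x))^{r-2}} .$$
\end{theorem}

\subsection{Constructions}
We prove the two theorems by treating the four cases in turn.

\subsubsection{Case 1: relative units of $K(\sqrt5)$}
Let $K'=K(\sqrt5)$, a quadratic extension of $K$. We extend each $\sigma_i$ to $K'$ by sending
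$\sqrt5$ to the positive square root. Since $5>0$, every archimedean place of $K$ splits in $K'$.
The unit group of the order $\OO_K[\sqrt5]$ therefore has rank $2r-1$.
Its image under $N_{K'/K}$ lies in $\OO_K^*$ and contains all squares, so this image has rank $r-1$.
Thus the units of relative norm $1$ form a group of rank $r$.
Inside it we choose a subgroup $G\cong\Z^r$ consisting of squares, and we let $\chi_i$ be the restriction of $\sigma_i$ to $G$.
Then $\chi_1$ is injective, and it is positive if $d_1=1$.

For $u\in G$ we define $t,w\in\OO_K$ by
\begin{equation}\label{pell}
t+w\sqrt5=(11+5\sqrt5)\,u .
\end{equation}
The relative norm gives $t^2+4=5w^2$. The relative trace gives
$$\sigma_i(t)=T(\chi_i(u)),\qquad\text{where}\quad T(\zeta)=z_0\zeta-(z_0\zeta)^{-1},\quad T(1)=11 .$$
Define $x,y\in\OO_K$ by \eqref{family} with $D=5$. These points lie on the image of a conic.
The conjugates of $x$ and of $k=x^3-y^2$ are the values at $\chi_i(u)$ of
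$$F_i=5A(T(\zeta)),\qquad H_i=216000\,(T(\zeta)-11).$$
We have $\deg^\pm F_i=\pm2$, $\deg^\pm H_i=\pm1$, $F_i(1)=25$ and $H_i(1)=0$.
Proposition \ref{key} with $\theta=1/2$ and $\rho=r$ gives \eqref{gain} with $\delta=r-1$. \qed

\subsubsection{Case 2 and Theorem \ref{th:ab}: units of $K$}
Take $f,g,h$ from Lemma \ref{dz}, and let $K_{a,b}$ be the field generated by their coefficients.
Let $K\supset K_{a,b}$ have $r\ge3$. We choose a subgroup $G\cong\Z^{r-1}$ of $\OO_K^*$ consisting of squares,
and let $\chi_i$ be the restriction of $\sigma_i$ to $G$. For $u\in G$ we put
$$x=f(u),\qquad y=g(u),\qquad k=h(u).$$
Since $u$ is a unit, \eqref{dzid} gives $N(x^a-y^b)=N(k)$.

Let $F_i$ and $H_i$ be obtained by applying $\sigma_i$ to the coefficients of $f$ and $h$. Then
$$\deg^-F_i=\deg^-H_i=0,\qquad \deg^+F_i=b,\qquad \deg^+H_i=m,$$
and $F_i(1)\ne0$, $H_i(1)=0$. Proposition \ref{key} applies with $\rho=r-1$ and
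$$\theta=\frac mb=a\Bigl(1-\frac1a-\frac1b\Bigr).$$
This proves Theorem \ref{th:ab}. By \eqref{four} we may take $K_{3,2}=\Q$,
which proves case 2. \qed

\subsubsection{Case 3: the field $\Q(\sqrt5)$}
Let $K_0=\Q(\sqrt5)$. For $a\in K_0\subset K$ we have $N_{K/\Q}(a)=N_{K_0/\Q}(a)^{d/2}$.
It is therefore enough to prove \eqref{gain} for $K=K_0$ with $\delta=1$.

Over $K_0$ the conic $t^2+4=5w^2$ has too few integral points, so we use $D=2$ instead.
The ring $\OO_{K_0}[\sqrt2]$ contains the units
$$\epsilon_1=3+2\sqrt2,\qquad \epsilon_2=19+6\sqrt{10},$$
both of norm $1$ over $K_0$. For integers $\ell,n$ we put
$$z=(1+\sqrt2)\,\epsilon_1^{\ell}\epsilon_2^{-n},\qquad t+w\sqrt2=2z\qquad(t,w\in\OO_{K_0}).$$
The norm of $z$ over $K_0$ is $-1$, so $t^2+4=2w^2$ and $t=z-z^{-1}$.
We have $t\ne11$, because $125/2$ is not a square in $K_0$.
Define $x,y$ by \eqref{family} with $D=2$. Then
$$x=2A(t),\qquad k=x^3-y^2=13824\,(t-11)\ne0 .$$

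We now use Chebyshev's theorem \cite[Theorem 440]{HW}: if $\vartheta$ is irrational and $\alpha$ is real,
then there are arbitrarily large integers $n>0$ with $|n\vartheta-\ell-\alpha|<3/n$ for some $\ell\in\Z$.
The number $\vartheta=\log\epsilon_2/\log\epsilon_1$ is irrational. Indeed, a common power of $\epsilon_1$ and $\epsilon_2$
is a unit of $\Q(\sqrt2)\cap\Q(\sqrt{10})=\Q$.
Taking $\alpha=\log((1+\sqrt2)/z_0)/\log\epsilon_1$, we obtain pairs $(\ell,n)$ with $n\to\infty$ and
$$z=z_0+O(1/n),\qquad t=11+O(1/n).$$
For the identity embedding $\sigma_1$ this gives
$$\sigma_1(x)\to10,\qquad |\sigma_1(k)|\ll1/n .$$
We extend the other embedding by $\sigma_2(\sqrt5)=-\sqrt5$, $\sigma_2(\sqrt2)=\sqrt2$.
It fixes $\epsilon_1$ and inverts $\epsilon_2$, so $\sigma_2(z)=z\epsilon_2^{2n}\asymp\epsilon_2^{2n}$. Hence
$$|\sigma_2(x)|\asymp\epsilon_2^{4n},\qquad|\sigma_2(k)|\asymp\epsilon_2^{2n}.$$
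Therefore $N(x)\asymp\epsilon_2^{4n}$ and $N(k)\ll\epsilon_2^{2n}/n$, which is \eqref{gain} with $\delta=1$. \qed

\subsubsection{Case 4: a finite place}
Here Danilov's rational points already suffice, and the approach to $t=11$ is $p$-adic.
Let $M$ be the product of the rational primes lying below finite places of $S$, and let $p$ be one of them.
Choose a power $\epsilon>1$ of $9+4\sqrt5$ with $\epsilon\equiv1\pmod{M^3}$ in $\Z[\sqrt5]$.
Then $u=\epsilon^{p^j}$ satisfies $u\equiv1\pmod{M^3p^j}$.
Define $t,w,x,y\in\Z$ by \eqref{pell} and \eqref{family} with $D=5$, and put $k=x^3-y^2$.
As $j\to\infty$ we have $t\asymp u$, so
$$\log x\asymp p^j,\qquad 0<|k|\ll x^{1/2}.$$
Since $t\equiv11\pmod{M^3p^j}$, we have $p^j\mid k$ and $x\equiv25\pmod{M^3}$.
Thus each prime factor of $M$ divides $x$ at most twice. It follows that
$$N_S(x)\asymp x^d,\qquad N_S(k)\le p^{-j}|k|^d\ll\frac{N_S(x)^{1/2}}{\log N_S(x)} .$$
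This completes the proof of Theorem \ref{th:hall}. \qed

\subsection{Hall's Problem}

\subsubsection{Rings with finitely many units}
When there is only one place in $S$, no algebraic curve gives a counterexample.
This follows from Siegel's theorem and the usual differential proof of Davenport's inequality.

\begin{proposition}\label{curves}
Let $K$ be $\Q$ or an imaginary quadratic field, and let $\Gamma\subset\C^2$ be an algebraic curve.
There is $c_\Gamma>0$ such that $|x^3-y^2|\ge c_\Gamma|x|^{1/2}$ for all $(x,y)\in\Gamma\cap\OO_K^2$ with $x^3\ne y^2$.
\end{proposition}

\begin{proof}
We may assume that $\Gamma$ is irreducible, that it has infinitely many points in $\OO_K^2$,
and that none of $x$, $y$ and $k=x^3-y^2$ vanishes identically on it.
Then $\Gamma$ is defined over $K$. By Siegel's theorem on integral points \cite{Siegel},
its smooth projective model has genus zero and at most two points at infinity.

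Suppose that there are two points at infinity, $P$ and $P'$, both rational over $K$.
Take $z\in K(\Gamma)$ with divisor $P-P'$. Both $z$ and $1/z$ are integral over $K[x,y]$.
So $cz$ and $c/z$ are integral over $\OO_K[x,y]$ for some integer $c>0$.
At a smooth integral point, the value of $cz$ is then a divisor of $c^2$ in $\OO_K$.
There are finitely many such divisors, because $\OO_K^*$ is finite.
Since $z$ has degree one, this is a contradiction.

The points at infinity therefore form one Galois orbit over $K$.
So $x,y,k$ have pole orders $\alpha,\beta,\kappa\ge0$ that are the same at each of these points.
We claim that $\kappa\ge\alpha/2$. We may assume $\kappa<3\alpha$. Then $2\beta=3\alpha$, and $x^3/y^2$ equals $1$ at infinity.
This function is not constant, since $k\ne0$. Hence $\omega=3y\,dx-2x\,dy$ is not zero.
As the genus is zero, $\omega$ has a pole, necessarily at infinity.
At this point we compare pole orders in
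$$x\,dk-3k\,dx=y\,\omega .$$
We get $\kappa+\alpha+1\ge\beta+1$, which proves the claim.

Near each point at infinity the quotient $|k|/|x|^{1/2}$ is thus bounded below by a positive constant.
Only finitely many integral points lie outside such neighbourhoods, because $\OO_K$ is discrete in $\C$.
\end{proof}

\subsubsection{Summary}
Theorem \ref{th:hall} and Proposition \ref{curves} together give the following.

\begin{theorem}\label{final}
If $\OO_S^*$ is infinite, then Hall's Problem for $\OO_S$ has a negative answer.
Moreover, for an arbitrary ring of $S$-integers the following are equivalent.
\par\medskip\noindent
1) The group $\OO_S^*$ is finite.
\par\medskip\noindent
2) For every plane algebraic curve $\Gamma$ there is $c>0$ such that \eqref{hall} holds
at all points of $\Gamma\cap\OO_S^2$ with $x^3\ne y^2$.
\end{theorem}

Hall's Problem remains open exactly for $\Z$ and for the rings of integers of imaginary quadratic fields.
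For these rings, any sequence with $x\ne0$ and $x^3\ne y^2$ along which $|x^3-y^2|/|x|^{1/2}$ tends to zero
must be Zariski dense in the plane.

\end{document}
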